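\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cat}{\textsc{cat}}

\begin{document}

\title[Radial Engulfing and Hyperplane Unknotting]{Radial Engulfing and Cantrell-Stallings Hyperplane Unknotting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s:intro}

We give a short proof of the theorem of J.C.~Cantrell and J.R.~Stallings \cite{cantrell,stallings65} that a properly embedded copy of $\R^{m-1}$ in $\R^m$ is unknotted when $m\neq3$. We also prove the form that holds in every dimension, in which the hyperplane is assumed to contain an unknotted ray. Following Calcut, King and Siebenmann \cite{cks}, we call these two statements the Hyperplane Linearization Theorem (=~HLT); they are Theorems~6.1 and~7.3 there, and Theorems~\ref{t:hlt} and~\ref{t:main} here. One argument covers the topological, piecewise linear and smooth categories, and all dimensions $m\geq2$.

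Our conventions are these. The symbol \cat\ denotes one of \textsc{top}, \textsc{pl}, \textsc{diff}, fixed throughout, and all isomorphisms, automorphisms and embeddings are \cat. Submanifolds are closed subsets and are \cat\ locally flat. The \emph{support} $\supp h$ of an automorphism is the closure of the set of points it moves, and $h$ is \emph{the identity near} $X$ if $\supp h$ misses $X$. An automorphism of an open set that has compact support is tacitly extended by the identity.

The proofs of Cantrell and Stallings descend from the infinite product swindle of B.~Mazur \cite{mazur}. So do the two proofs closest to ours in scope, which treat all three categories. In \cite{cks} the swindle takes place in a monoid of connected sums at infinity. That sum must first be shown to be well defined, commutative and infinitely associative, and this calls for regular neighborhood theory in each category. To discard the ray hypothesis, \cite{cks} then quotes the unknotting theory of Homma and Gluck \cite{homma,gluck} for \textsc{top} and $m>3$, and planar Schoenflies theorems for $m=2$. The later proof of Calcut and Gompf \cite[Theorem~6.2]{calcutgompf}, for $m\geq4$, supports the swindle with a theory of $0$- and $1$-handles at infinity.

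None of this machinery is needed below. We form no sums, unknot no rays, and use no regular neighborhoods or isotopy extension. The only theorems quoted are the existence of bicollars and Alexander duality. Every motion in the proof comes from a single lemma, which contracts a convex set radially until it misses an obstacle.

The idea is as follows. Let $A$ and $B$ be the two sides of the hyperplane $N$, and let $G$ be a bicollar. An unknotted ray lets us move any compact $K\subset A$ into $G$ by a compactly supported automorphism $h$ of $\R^m$ that fixes a thick tube about the ray. Of course $h$ disturbs $N$. But the compact part of $B$ that $h$ involves can be re-embedded in the lower half of $G$, and the tube then leaves room to slide the whole support of $h$ into $\Int A$. So $K$ can be moved into the collar \emph{within} $A$, and a monotone union argument shows that $A$ is isomorphic to its collar.

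Section~\ref{s:shadows} contains the contraction lemma. Section~\ref{s:tubes} fixes coordinates and produces $h$. Section~\ref{s:hlt} proves the HLT under the ray hypothesis, and ends with remarks on the sources of the method. Section~\ref{s:noray} removes that hypothesis for $m\neq3$. The reader may like to begin with the statement of Lemma~\ref{l:tube} and go directly to Section~\ref{s:hlt}. The classification of multiple hyperplanes, which \cite{cks} derives from the HLT and further tools, is not discussed.

\section{Shadows}\label{s:shadows}

Let $m\geq2$. We regard the last coordinate $x_m$ of $\R^m$ as height, and write $r=[0,\infty)e_1$ for the standard horizontal ray. The straight segment from $c$ to $x$ is $[c,x]$.

Let $P\subset\R^m$ be closed and convex, let $c\in P$, and let $Z\subset\R^m$ be a closed set not containing $c$. The \emph{shadow} of $Z$ in $P$, cast from $c$, is the closed set
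\[
\Sigma=\{x\in P \mid [c,x]\cap Z\neq\emptyset\}.
\]
Note that a set which is star-shaped about $c$ and misses $Z$ also misses $\Sigma$.

\begin{lemma}[Shadow Lemma]\label{l:shadow}
Suppose that $\Sigma$ is bounded, and let $O$ be an open set containing it. Then there is an automorphism $u$ of $\R^m$, with compact support in $O$, such that $u(P)\cap Z=\emptyset$. Given also an open convex set $Q$ with $c\in\overline Q$, and a compact $E\subset Q$, we may require that $u(E)\subset Q$.
\end{lemma}

\begin{proof}
Take $c=0$. Choose a smooth $\beta:\R^m\to[0,1]$ with compact support in $O$ and equal to $1$ on $\Sigma$. Let $\varphi_t$ be the flow of the vector field $-\beta(x)x$. For $t\geq0$ we have $\varphi_t(x)=\lambda x$ with $0<\lambda\leq1$, so $\varphi_t$ maps $P$ into $P$ and $Q$ into $Q$. If $x\in P$ and $\varphi_t(x)\in Z$, then $\varphi_s(x)\in\Sigma$ for $0\leq s\leq t$; hence $x\in\Sigma$ and $\varphi_t(x)=e^{-t}x$. This is impossible for large $t$, as $\Sigma$ is bounded and $Z$ misses a neighborhood of $0$. So $u=\varphi_t$ serves for \textsc{diff} and \textsc{top}.

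For \textsc{pl}, write $\varphi_t=\psi^n$, where $\psi=\varphi_{t/n}$ is $C^1$-close to the identity. Let $\psi'$ be the linear interpolation of $\psi$ on a finely rescaled copy of a fixed periodic triangulation of $\R^m$. If $n$ is large, $\psi'-\mathrm{id}$ has Lipschitz constant $<1$ at every scale, so $\psi'$ is a \textsc{pl} automorphism. Fix such an $n$ and let the mesh tend to $0$. Then $(\psi')^n$ tends uniformly to $\varphi_t$, with support eventually in a fixed compact set $Y\subset O$. The required conditions say that $P\cap Y$ and $E$ are mapped into certain open sets, so they persist.
\end{proof}

\begin{lemma}[Sweeping Lemma]\label{l:sweep}
Let $P$ be a closed half-space bounded by a horizontal hyperplane, and let $C\subset P$ be nonempty, compact and convex. Let $Z\subset\R^m$ be a closed set such that $Z\cap P$ is compact and misses $C+r$. Then for any open $O\supset P-C$ there is an automorphism $\sigma$, with compact support in $O$, such that $\sigma(Z)\cap P=\emptyset$.
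\end{lemma}

\begin{proof}
Tilt $e_1$ slightly, to a vector $v$ pointing into $P$. By compactness, the convex set $X=C+[0,\infty)v\subset P$ still misses $Z$. Let $d(x)$ be the distance from $x\in P$ to $\partial P$, and choose $c\in X$ with $d(c)\geq d(z)+1$ for all $z\in Z\cap P$. The shadow of $Z$ in $P$, cast from $c$, misses $X$ and hence $C$. It is also bounded. Indeed, if $x\in P$ and $z=c+s(x-c)\in Z$ with $0\leq s\leq1$, then $1\leq d(c)-d(z)\leq s\,d(c)$, so $|x-c|\leq d(c)\,|z-c|$. Take $\sigma=u^{-1}$, with $u$ from Lemma~\ref{l:shadow}.
\end{proof}

\section{The Bicollar and its Tubes}\label{s:tubes}

From now on, $M$ denotes the ambient $\R^m$, $m\geq2$, and $N\subset M$ is a submanifold isomorphic to $\R^{m-1}$. By Alexander duality, $M-N$ has two components, each with frontier $N$. Their closures are called $A$ and $B$.

We use the collaring theorem: \emph{a two-sided \cat\ submanifold $N$ of codimension one has an open neighborhood $G$ with an isomorphism $G\cong N\times\R$ that identifies $N$ with $N\times0$}. For \textsc{top} and \textsc{pl} see \cite{brown62,connelly}; for \textsc{diff} this is the tubular neighborhood theorem. Thin $G$ until every fiber has diameter at most $1$ in $M$. As $N$ is closed, every slab $N\times[-t,t]$ is then closed in $M$.

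Choose an isomorphism $N\cong\R^{m-1}$. It identifies $G$ with $\R^m$, in such a way that
\[
N=\{x_m=0\},\qquad G\cap A=\{x_m\geq0\},\qquad G\cap B=\{x_m\leq0\}.
\]
\emph{Coordinates, convexity and the ray $r$ will refer to $G$ unless we say otherwise.} For $R,S>0$, define the \emph{tube} $T_R$ and the \emph{tunnel} $\Omega_S$ by
\[
T_R=[-R,\infty)\times[-R,R]^{m-1},\qquad \Omega_S=(S,\infty)\times(-1,1)^{m-1}.
\]
Each tube is closed in $M$, so it meets each compact subset of $M$ in a compact subset of $G$. The \emph{mouth} of $\Omega_S$ is $\{S\}\times(-1,1)^{m-1}$.

The following condition is all that we shall need to know about $N$.

\begin{itemize}
\item[$(\ast)$] For every $S>0$ and every compact $K\subset M-\Omega_S$, there exist a point $c$ in the mouth of $\Omega_S$ and a compactly supported automorphism $h$ of $M$, the identity near $c+r$, with $h(K)\subset G$.
\end{itemize}

A ray in a manifold isomorphic to $\R^k$ is \emph{unknotted} if some isomorphism with $\R^k$ makes it a straight half-line.

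\begin{lemma}\label{l:unknotted}
If $r$ is unknotted in $M$, then $(\ast)$ holds.
\end{lemma}

\begin{proof}
Use coordinates on $M$ in which $r$ is straight. Let $P$ be a cube containing $K$ and the endpoint of $r$. The shadow of $Z=M-G$ in $P$, cast from that endpoint, misses $r$. Lemma~\ref{l:shadow}, with $O=M-r$, gives $h$ that is the identity near all of $r$ and has $h(P)\subset G$. For $c$ take the point where $r$ crosses the mouth of $\Omega_S$.
\end{proof}

\begin{lemma}[Tube Lemma]\label{l:tube}
Assume $(\ast)$. For every compact $K\subset M$ and every $R>0$, there is a compactly supported automorphism $h$ of $M$, the identity near $T_R$, with $h(K)\subset G$.
\end{lemma}

\begin{proof}
We may assume $R\geq1$. Choose $S>0$ so large that the compact set $E=K\cap T_{R+1}$ lies in the open box $Q=\Int T_{R+2}\cap\{x_1<S\}$. Then $K'=K\cup\overline Q$ is compact and misses $\Omega_S$. Apply $(\ast)$ to $K'$, obtaining $c\in\overline Q$ and an automorphism $h_0$.

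Put $Z=G\cap\supp h_0$. The compact set $Z\cap T_R$ misses $c+r$, and so misses all rays from $c$ of nearly the same direction. The direction of $x-c$ tends to $e_1$ as $x\to\infty$ in $T_R$. Therefore the shadow of $Z$ in $T_R$, cast from $c$, is bounded. Lemma~\ref{l:shadow} gives $u$, with compact support in $\Int T_{R+1}$, such that $u(T_R)$ misses $\supp h_0$ and $u(E)\subset Q$. In particular $u(K)\subset K'$. Then $h=u^{-1}h_0u$ is the identity near $T_R$, and $h(K)\subset u^{-1}(G)=G$.
\end{proof}

\section{Engulfing Proves the Hyperplane Unknotting Theorem}\label{s:hlt}

\begin{theorem}[Hyperplane Linearization Theorem (=~HLT)]\label{t:hlt}
Let $m\geq2$, and let $N$ be a \cat\ submanifold of $\R^m$ isomorphic to $\R^{m-1}$. If some ray in $N$ is unknotted both in $N$ and in $\R^m$, then a \cat\ automorphism of $\R^m$ carries $N$ onto $\R^{m-1}\times0$.
\end{theorem}

Choose the isomorphism $N\cong\R^{m-1}$ of Section~\ref{s:tubes} so that the given ray is $r$. Then $(\ast)$ holds by Lemma~\ref{l:unknotted}. Since $(G,N)\cong(\R^m,\R^{m-1}\times0)$, the theorem is a consequence of the following.

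\begin{proposition}\label{p:main}
If $(\ast)$ holds, there is an isomorphism $M\to G$ that is the identity near $N$.
\end{proposition}

\begin{proof}
Let $W=A\cup G$, an open subset of $M$. For $t\geq0$ let $L_t=\{x\in G\mid x_m\leq t\}$. This is the union of $L_0=B\cap W$ and a slab, so it is closed in $W$. The Tube Lemma will be used twice: first to re-embed part of $B$, and then to engulf part of $A$.

\begin{assertion}\label{a:transplant}
Every relatively compact open set $U\subset M$ has an open embedding $j:U\to W$ that is the identity on $U\cap A$ and maps $U-A$ into $G-A$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{a:transplant}]
Choose a cube $C=[-R,R]^m$ with $\overline U\cap N\subset\Int C$. The Tube Lemma gives $h$, the identity near $T_R\supset C$, with $h(\overline U)\subset G$. Consider the compact set
\[
Z=h\bigl((\overline U\cap B)-\Int C\bigr)\subset G.
\]
A point of $Z\cap T_R$ is fixed by $h$, so it lies in $B-N$. Thus, for $P=\{x_m\geq0\}$, the set $Z$ misses $T_R\cap P=(C\cap P)+r$. The Sweeping Lemma, applied with $C\cap P$ and $O=G-C$, gives an automorphism $\sigma$ of $G$, the identity near $C$, with $\sigma(Z)\subset G-A$.

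Now $\sigma h$ is the identity near $U\cap N$, and it maps $U-A$ into $G-A$: the points in $\Int C$ stay fixed, and the others land in $\sigma(Z)$. Let $j$ be the identity on $U\cap A$ and $\sigma h$ on $U\cap B$. This is an injective local isomorphism.
\end{proof}

\begin{assertion}\label{a:engulf}
For every compact $K\subset A$ and every $t\geq0$, there is an automorphism $f$ of $W$, the identity near $L_t$, with $f(K)\subset G$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{a:engulf}]
Choose $R>t$ so that $C=[-R,R]^{m-1}\times[0,t]$ contains the compact set $K\cap L_t$. The Tube Lemma gives $h$, the identity near $T_R$, with $h(K)\subset G$. Let $U$ be a relatively compact open set containing $K\cup\supp h$, and let $j:U\to W$ come from Assertion~\ref{a:transplant}. Since $h(U)=U$, the map $jhj^{-1}$ of $j(U)$ extends by the identity to an automorphism $h'$ of $W$, with compact support $Y=j(\supp h)$. As $j$ fixes $K$,
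\[
h'(K)=jh(K)\subset j(U\cap G)\subset G.
\]

If $j(x)\in A$, then $j(x)=x$. Hence $Y$ misses $T_R\cap A$, which contains $C+r$. Also $Y\cap L_t$ is compact. Apply the Sweeping Lemma with $P=L_t$, $Z=Y\cap G$ and $O=G-K$. It gives $\sigma$, with compact support in $G-K$, such that $\sigma(Y)$ misses $L_t$. Then $f=\sigma h'\sigma^{-1}$ is the identity near $L_t$, and $f(K)=\sigma h'(K)\subset G$.
\end{proof}

It remains to pass to the limit. Each such $f$ fixes $L_0$ pointwise, so it restricts to an automorphism of $A$ that is the identity near $N$. Choose compact sets $K_1\subset K_2\subset\cdots$ whose interiors in $A$ cover $A$. Start with $g_0=\mathrm{id}_A$ and $t_0=0$. Given $g_{n-1}$ and $t_{n-1}$, apply Assertion~\ref{a:engulf} to $g_{n-1}(K_n)$ and $t_{n-1}$, obtaining $f_n$. Put $g_n=f_ng_{n-1}$, and choose $t_n\geq t_{n-1}+1$ with $g_n(K_n)\subset L_{t_n}$.

For $k\geq n$, the automorphisms $g_k$ and $g_n$ of $A$ agree on $g_n^{-1}(A\cap L_{t_n})$, a set that contains $K_n$. So the sequence $g_k$ is eventually constant near each point of $A$. Its limit is an injective local isomorphism $A\to A\cap G$ that is the identity near $N$. The image contains every $A\cap L_{t_n}$, so the limit is an isomorphism.

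Condition $(\ast)$ is unaffected by reversing the coordinate $x_m$. Hence there is also an isomorphism $B\to B\cap G$ that is the identity near $N$. The two together form the required isomorphism $M\to G$.
\end{proof}

The method has several ancestors, which we now acknowledge.

\begin{enumerate}
\item The use of an unknotted ray in this problem goes back to Cantrell \cite{cantrell}. The statement valid in all dimensions is due to Stallings \cite{stallings65} for \textsc{diff}, and its formulation in all three categories is that of \cite{cks}.

\item Assertions~\ref{a:transplant} and~\ref{a:engulf} are modeled on M.~Brown's proof of the Schoenflies theorem \cite{brown60}, which also squeezes twice and transports a squeeze by conjugation. Brown collapses the sides of the sphere to points, and so is confined to \textsc{top}. Here nothing is collapsed, and the tube takes the place of a small ball on the sphere.

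\item The closing limit is the familiar monotone union argument of Brown \cite{brown61} and Stallings \cite{stallings62}. It is the only infinite composition in the proof.

\item Pushing across a collapse, and building the collapse from a cone in general position, are standard devices of engulfing; see \cite{stallings62}. Both appear in the next section. There we also alternate between two unrelated linear structures, as is done in Homma's method \cite{homma} and in Newman's topological engulfing \cite{newman}. The \textsc{pl} approximation in Lemma~\ref{l:shadow} is an easy case of Whitehead's \cite{whitehead}.
\end{enumerate}

\section{Removing the Ray Hypothesis in Dimensions $\neq3$}\label{s:noray}

We now verify $(\ast)$ for $m\neq3$ without assuming anything about rays. Since $(\ast)$ only asks that certain sets be moved into open sets, it is enough to work with polygons, whatever the category. A \emph{polygonal ray} or \emph{line} in an open set $\Omega\subset\R^m$ is the image of a proper piecewise linear embedding of $[0,\infty)$ or $\R$ in $\Omega$.

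\begin{lemma}[Polygon Lemma]\label{l:polygon}
Let $m=2$ or $m\geq4$. Let $\gamma$ be a polygonal ray or line in an open convex set $\Omega\subset\R^m$, and let $U\subset\Omega$ be an open neighborhood of $\gamma$. Then every compact $K\subset\Omega$ can be moved into $U$ by an automorphism with compact support in $\Omega-\gamma$.
\end{lemma}

\begin{proof}
Call a closed subset $Y$ of $\Omega$ \emph{good} if it contains $\gamma$ and can be moved into $U$ by such an automorphism. Thus $\gamma$ is good. Good sets can be enlarged by the following rule.
\begin{itemize}
\item[$(\dagger)$] If $Y$ is good, $P\subset\Omega$ is compact and convex, and $Y\cap P$ is star-shaped about one of its points $c$, then $Y\cup P$ is good.
\end{itemize}
Indeed, let $u_1$ move $Y$ into $U$. The shadow of $Z=\R^m-u_1^{-1}(U)$ in $P$, cast from $c$, misses $Y$. Lemma~\ref{l:shadow} gives $u_2$, with compact support in $\Omega-Y$, such that $u_2(P)\subset u_1^{-1}(U)$. Then $u_1u_2$ moves $Y\cup P$ into $U$.

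Choose an $m$-dimensional compact convex polytope $\Delta\subset\Omega$ that contains $K$ and meets $\gamma$. Choose a compact subarc $\alpha$ of $\gamma$ that contains $\gamma\cap\Delta$, and also the endpoint of $\gamma$ if there is one. It suffices to find a good set containing $\Delta$.

\smallskip
\emph{Case $m\geq4$.} The affine hulls of pairs of edges of $\gamma$ are countable in number and have dimension at most $3$. Choose $c\in\Delta$ outside all of them. Then no straight line through $c$ meets $\gamma$ twice. Let $v_0,\dots,v_k$ be the successive vertices of $\alpha$. Adjoin to $\gamma$ first the segment $[c,v_0]$, which meets it in $v_0$ only, and then in turn the triangles $c\,v_iv_{i+1}$. Each triangle meets the set already built in $[c,v_i]\cup[v_i,v_{i+1}]$, which is star-shaped about $v_i$. By $(\dagger)$, the union $Y$ of $\gamma$ and the cone $c\ast\alpha$ is good. Finally $Y\cap\Delta=(c\ast\alpha)\cap\Delta$ is star-shaped about $c$, so $Y\cup\Delta$ is good.

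\smallskip
\emph{Case $m=2$.} Let $X$ be the union of $\Delta\cup\alpha$ with the bounded components of its complement in $\R^2$. This compact connected polyhedron lies in the convex hull of $\Delta\cup\alpha$, hence in $\Omega$. Its complement is connected, so $H_1(X)=0$ by Alexander duality. Each component of $\gamma-\alpha$ misses $\Delta\cup\alpha$ and leaves every compact subset of $\Omega$. Therefore $X\cap\gamma=\alpha$.

Triangulate $X$ with $\alpha$ as a subcomplex. We claim that $X$ collapses to $\alpha$. As long as triangles remain, the edges lying in exactly one of them form a nonzero mod~$2$ cycle. This cycle cannot lie in the arc $\alpha$, so some triangle can be collapsed from an edge not in $\alpha$. When no triangles remain we have a connected graph with $H_1=0$, that is, a tree, and it collapses to $\alpha$. Read backwards, each elementary collapse adjoins a simplex along a set that is star-shaped about a vertex. By $(\dagger)$, the set $\gamma\cup X$ is good.
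\end{proof}

\begin{theorem}\label{t:main}
Let $m\neq3$, and let $N$ be a \cat\ submanifold of $\R^m$ isomorphic to $\R^{m-1}$. Then a \cat\ automorphism of $\R^m$ carries $N$ onto $\R^{m-1}\times0$.
\end{theorem}

\begin{proof}
The case $m=1$ is trivial. Otherwise adopt the notation of Section~\ref{s:tubes}, with any isomorphism $N\cong\R^{m-1}$. By Proposition~\ref{p:main}, we need only verify $(\ast)$. So let $K\subset M-\Omega_S$ be compact. We apply the Polygon Lemma once in $M$ and once in $G$.

First use the linear structure of $M=\R^m$. The ray $r$ is closed in $M$ and lies in the open set $\Int T_1$. Approximating it by a proper polygonal path and erasing loops, we get a polygonal ray $\gamma$ in $M$ that lies in $\Int T_1$ and starts at the endpoint of $r$. The Polygon Lemma, with $\Omega=M$ and $U=G$, gives a compactly supported automorphism $h_0$ of $M$ such that $h_0(K)\subset G$ and $\gamma$ lies in the open set $V=M-\supp h_0$.

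Now return to the coordinates of $G$. Along $\gamma$ the coordinate $x_1$ tends to infinity. Let $c$ be the last point of $\gamma$ with $x_1=S$. It lies in the mouth of $\Omega_S$, and beyond it $\gamma$ stays in $\Omega_S$. Let $\ell=(c+r)-\{c\}$, a straight line in $\Omega_S$. The open set $V\cap\Omega_S$ contains a small open half-ball centered at $c$. It also contains $\Omega_{S'}$ for large $S'$, since $T_1\cap\supp h_0$ is compact. These two convex sets contain the two ends of $\ell$, and $\gamma$ joins them within $V\cap\Omega_S$. So there is a polygonal line $\gamma'$ in $\Omega_S$ that lies in $V$ and coincides with $\ell$ outside a compact subset of $\Omega_S$.

Apply the Polygon Lemma to $\gamma'$, with $\Omega=\Omega_S$, $U=V\cap\Omega_S$, and the closure of $\ell-\gamma'$ as the compact set. It gives an automorphism $a$, with compact support in $\Omega_S-\gamma'$, such that $a(\ell)\subset V$. This $a$ preserves $G$, and it fixes $K$ and the point $c\in V$. Hence $h=a^{-1}h_0a$ is compactly supported, is the identity near $c+r$, and satisfies $h(K)=a^{-1}h_0(K)\subset G$. This is $(\ast)$.
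\end{proof}

\begin{remark}
The dimension matters only in the Polygon Lemma, where for $m=3$ two edges of $\gamma$ may span the whole space. The exception is genuine: the boundary of a tube about a knotted ray of Fox and Artin \cite{foxartin} is a knotted plane in $\R^3$.
\end{remark}

\end{document}
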